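\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\len}{\operatorname{length}}

\begin{document}

\title[Almost arithmetically-free gradings]{Nilpotent ideals in Lie algebras with almost arithmetically-free gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve a problem of Moens on Lie algebras whose grading is supported on an arithmetically-free set $X$ up to a subspace of finite dimension $m$. If the Lie algebras supported on $X$ have nilpotency class at most $h$, we find an ideal of class at most $2h$ and of codimension polynomial in $m$. The bound $2h$ is optimal for every $h$. We also show that the class in Khukhro's theorem on finite groups with an almost regular automorphism of prime order can be taken to be twice Higman's function.
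\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s0}

Restrictions on the support of a grading can force a Lie algebra to be nilpotent. The basic instance is the theorem of Higman \cite{Hi}, made effective by Kreknin and Kostrikin \cite{KK}: for a prime $p$, a $\mathbb{Z}/p\mathbb{Z}$-graded Lie ring with $L_0=0$ has class at most some number $h(p)$. Moens \cite{Mo1,Mo2} determined the finite subsets $X$ of an arbitrary group for which every Lie algebra supported on $X$ is nilpotent. They are the {\em arithmetically-free} sets, and the class is then bounded in terms of $|X|$.

The situation is more delicate if the components outside $X$ are small but non-zero. Khukhro \cite{Kh2} treated automorphisms of prime order with few fixed points and found a nilpotent subalgebra of bounded codimension and $p$-bounded class. Makarenko \cite{Ma} replaced this subalgebra by an ideal. Khukhro, Makarenko and Shumyatsky \cite{KMS} bounded the class by the number of non-zero components, for gradings by groups of prime order and by torsion-free abelian groups. In all these results the class is independent of $\dim L_0$.

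Moens asked for a common generalization \cite[Open Problem~3.10]{Mo1}. Suppose that $X$ is arithmetically-free and admits a good ordering, and that the components of $L$ outside $X$ have total dimension $m$. Does $L$ have a nilpotent ideal of $|X|$-bounded class and $(|X|,m)$-bounded codimension?

We show that the answer is positive, that the ordering is unnecessary, and that allowing $m>0$ at most doubles the class.

\begin{theorem}\label{thmmain}
Let $\Bbbk$ be a field, $X$ a non-empty finite subset of a group $G$, and $h$ a positive integer. Assume that all $G$-graded Lie $\Bbbk$-algebras supported on $X$ have class at most $h$. Let $L$ be a $G$-graded Lie $\Bbbk$-algebra with $\sum_{g\notin X}\dim L_g=m<\infty$. Then $L$ has a graded ideal which is nilpotent of class at most $2h$ and has codimension at most
\begin{displaymath}
\big((2h+1)!\,|X|^{2h+1}\,m+1\big)^{2^{6h+4}}.
\end{displaymath}
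\end{theorem}

For every $h$ there is a set $X$ for which $2h$ cannot be replaced by $2h-1$, whatever bound on the codimension is allowed. We make no claim that the exponent in the codimension is optimal.

The argument also applies to finite Lie rings, and gives the following result.

\begin{theorem}\label{thmgroups}
Let $\Gamma$ be a finite group with an automorphism of prime order $p$ having exactly $m$ fixed points. Then $\Gamma$ has a normal subgroup of $(p,m)$-bounded index which is nilpotent of class at most $2h(p)$.
\end{theorem}

With some $p$-bounded class in place of $2h(p)$ this is Khukhro's theorem \cite{Kh2}, which we use in the proof. For $p=2$ the bound $2h(2)=2$ is due to Hartley and Meixner \cite{HM1}. We know of no earlier bound which is linear in $h(p)$ for general $p$.

The proof has a geometric outline. We view the commutator of length $2h+1$ as a polynomial map and find a locus of bounded codimension along which it vanishes to order $h+1$. Since $2(h+1)$ exceeds the degree, the commutator vanishes on sums of two points of this locus. Such sums fill a linear space of bounded codimension.

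Several ingredients have predecessors. The linear conditions which we impose on the entries of a commutator are those defining Khukhro's graded centralizers \cite{Kh2}. The degree count is the classical remark that a line meeting a hypersurface with total multiplicity greater than its degree lies on it. In Section~\ref{s4} we enlarge the arguments of an identity one at a time, as in the theorems on large characteristic subgroups and subspaces in \cite{KM,KKMM}. A doubling of the class also occurs for bounded FC-nilpotent groups \cite{HP} and for probabilistically nilpotent groups of class two \cite{ES}.

The paper is organized as follows. Section~\ref{s1} contains preliminaries on gradings and on extensions of scalars. In Section~\ref{s2} we prove a vanishing theorem for multilinear maps, which is the main step. In Section~\ref{s3} we check its hypothesis for commutators. Section~\ref{s4} passes from finite dimensional subspaces to ideals and contains the proof of Theorem~\ref{thmmain}. In Section~\ref{s5} we show that $2h$ is optimal, give applications to derivations and automorphisms, and prove Theorem~\ref{thmgroups}.

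\section{Gradings and generic extensions}\label{s1}

\subsection{Conventions}\label{s1.1}

Throughout, $R$ is a commutative local Artinian ring with maximal ideal $\mathfrak{m}$. For Theorem~\ref{thmmain} it is enough to think of $R$ as a field. The {\em colength} of a submodule $B\subset V$ is the length of $V/B$. Commutators are left-normed, so that $[x,y,z]=[[x,y],z]$. We will use the standard fact that a multilinear Lie monomial is an integral combination of left-normed commutators beginning with any prescribed one of its letters.

Put $\theta(b):=b(b+1)$ and let $\theta^j$ be the $j$-th iterate of $\theta$. Then
\begin{equation}\label{eq1}
b\leq\theta^j(b)\quad\text{and}\quad \theta^j(b)+1\leq (b+1)^{2^j}.
\end{equation}

\subsection{Arithmetically-free sets}\label{s1.2}

Let $G$ be a group and $L=\bigoplus_{g\in G}L_g$ a Lie $R$-algebra with $[L_g,L_{g'}]\subset L_{gg'}$. For $X\subset G$ put $L_X:=\bigoplus_{g\in X}L_g$. We say that $L$ is {\em supported on} $X$ if $L=L_X$. Let $h_R(X)$ be the supremum of the nilpotency classes of the $G$-graded Lie $R$-algebras supported on $X$.

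A finite subset $X\subset G$ is {\em arithmetically-free} if it contains no progression $x,xy,xy^2,\dots$ with $y\in X$ and $xy=yx$.

\begin{theorem}[Moens, \cite{Mo2}]\label{thmmoens}
There is a function $H:\mathbb{N}\to\mathbb{N}$ such that $h_{\Bbbk}(X)\leq H(|X|)$ for every field $\Bbbk$ and every arithmetically-free subset $X$ of any group.
\end{theorem}

\begin{example}\label{ex1}
The non-zero elements of $\mathbb{Z}/p\mathbb{Z}$ form an arithmetically-free set $X$. We write $h(p)$ for the largest class of a Lie ring supported on this set. Thus $h_R(X)\leq h(p)$ for every $R$.
\end{example}

\begin{example}\label{ex2}
A finite set $X$ is arithmetically-free if all its elements have order greater than $|X|$. In particular, this applies to finite sets of non-trivial elements in torsion-free groups.
\end{example}

\subsection{Generic extensions}\label{s1.3}

For a finite set $\mathbf{t}$ of indeterminates let $R(\mathbf{t})$ be the localization of $R[\mathbf{t}]$ at the prime ideal $\mathfrak{m}[\mathbf{t}]$. We call $S=R(\mathbf{t})$ a {\em generic extension} of $R$, and write $V_S:=V\otimes_R S$.

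The ring $S$ is local Artinian with maximal ideal $\mathfrak{m}S$, and is faithfully flat over $R$. Hence $V$ embeds into $V_S$ and $\len_S V_S=\len_R V$. We also have $R(\mathbf{t})(\mathbf{t}')=R(\mathbf{t},\mathbf{t}')$.

An $R$-multilinear map $F:V_1\times\dots\times V_N\to U$ extends to an $S$-multilinear map, which we again denote by $F$. For $t\in\mathbf{t}$, the derivation $\partial=\partial/\partial t$ acts on each $V_S$ through the second factor, and
\begin{equation}\label{eq2}
\partial F(y_1,\dots,y_N)=\sum_{j=1}^N F(y_1,\dots,\partial y_j,\dots,y_N).
\end{equation}

The next lemma allows us to return from $S$ to $R$.

\begin{lemma}\label{lemdescent}
Let $F:V_1\times\dots\times V_N\to U$ be multilinear, where the $V_j$ have finite length. Assume that, over some generic extension of $R$, the map $F$ vanishes on a product of submodules of colength at most $b$. Then the same is true over $R$.
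\end{lemma}

\begin{proof}
We may assume that the extension is $S=R(t)$, with one indeterminate. Let $O$ be the localization of $R[t]$ at $(\mathfrak{m},t)$. Its only prime ideals are $\mathfrak{m}O$ and the maximal ideal. We have $O[t^{-1}]=S$ and $O/tO=R$. For any $R$-module $V$, multiplication by $t$ is injective on $V\otimes_R O$, so this module embeds into $V_S$.

For a finitely generated $O$-module $Q$ we have
\begin{equation}\label{eq3}
\len_R(Q/tQ)-\len_R\{x\in Q:tx=0\}=\len_S Q[t^{-1}].
\end{equation}
Indeed, both sides are additive in short exact sequences and agree on the quotients of $O$ by its two prime ideals.

Let $B_j\subset (V_j)_S$ be the given submodules. Put $\Lambda_j:=B_j\cap(V_j\otimes_R O)$ and $Q_j:=(V_j\otimes_R O)/\Lambda_j$. Then $t$ is injective on $Q_j$ and $Q_j[t^{-1}]=(V_j)_S/B_j$. Let $\overline{\Lambda}_j\subset V_j$ be the reduction of $\Lambda_j$ modulo $t$. The quotient $V_j/\overline{\Lambda}_j=Q_j/tQ_j$ has length at most $b$ by \eqref{eq3}. Finally, $F(\Lambda_1,\dots,\Lambda_N)=0$ in $U\otimes_R O$, and hence $F(\overline{\Lambda}_1,\dots,\overline{\Lambda}_N)=0$.
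\end{proof}

\section{Degenerate multilinear maps}\label{s2}

In this section $V_1,\dots,V_N$ are $R$-modules of finite length and $U$ is an arbitrary $R$-module. A multilinear map in zero variables is an element of $U$.

\subsection{The vanishing theorem}\label{s2.1}

Let $a$ and $n\geq 0$ be integers. We define {\em $(a,n)$-degenerate} multilinear maps $F:V_1\times\dots\times V_N\to U$ by recursion on $N$, simultaneously for all $R$:
\begin{itemize}
\item if $a\leq 0$, then every $F$ is $(a,n)$-degenerate;
\item if $a>0$ and $N=0$, then the condition is $F=0$;
\item if $a>0$ and $N>0$, then the condition is that there is a submodule $K\subset V_1$ of colength at most $n$ such that, over every generic extension $S$ of $R$, the map $F(x,{}_-,\dots,{}_-)$ is $(a-1,n)$-degenerate for all $x\in (V_1)_S$ and is $(a,n)$-degenerate for all $x\in K_S$.
\end{itemize}
Informally, the arguments of $F$ are chosen from left to right. Each of them is tested against a submodule of colength at most $n$, which may depend on the earlier arguments. A non-zero value of $F$ requires at least $a$ failed tests. The aim of this section is to remove the dependence on earlier arguments.

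\begin{theorem}\label{thmvanish}
Assume that $F$ is $(a,n)$-degenerate and $2a>N\geq 1$. Then there are submodules $B_j\subset V_j$ of colength at most $\theta^N(n)$ such that $F(B_1,\dots,B_N)=0$.
\end{theorem}

The inequality has to be strict: every bilinear form over a field is $(1,1)$-degenerate. The proof consists of two lemmas.

\subsection{Points of high multiplicity}\label{s2.2}

A {\em tower} over $R$ consists of rings $R=R_0\subset R_1\subset\dots\subset R_N$ and, for each $j=1,\dots,N$, the following data:
\begin{itemize}
\item a submodule $K_j\subset (V_j)_{R_{j-1}}$ with a finite list of generators $g_{j1},g_{j2},\dots$;
\item new indeterminates $t_{j1},t_{j2},\dots$, one for each generator, such that $R_j=R_{j-1}(t_{j1},t_{j2},\dots)$.
\end{itemize}
The {\em generic point} of the tower is $z=(z_1,\dots,z_N)$, where $z_j:=\sum_i t_{ji}g_{ji}$.

We say that $F$ {\em vanishes to order $a$} at $z$ if $F(y)=0$ for every tuple $y$ over $R_N$ which differs from $z$ in fewer than $a$ places. By multilinearity, it is enough to let the changed entries run through the modules $V_j$. Hence this property is preserved under further extension of scalars.

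\begin{lemma}\label{lemtower}
Let $F_1,\dots,F_r$ be multilinear maps on $V_1\times\dots\times V_N$, where $F_\alpha$ is $(a_\alpha,n)$-degenerate, and let $b\geq rn$. There is a tower such that $K_j$ has colength at most $\theta^{j-1}(b)$ for each $j$, and each $F_\alpha$ vanishes to order $a_\alpha$ at its generic point.
\end{lemma}

\begin{proof}
We use induction on $N$. The case $N=0$ holds by definition, so let $N>0$. We may discard the maps with $a_\alpha\leq 0$.

Let $K_1\subset V_1$ be the intersection of the submodules supplied by the degeneracy of the $F_\alpha$. It has colength at most $b$, so $V_1/K_1$ is generated by the images of some $v_1,\dots,v_s\in V_1$ with $s\leq b$. Choose generators $g_{1i}$ of $K_1$, and form $R_1$ and $z_1$. Over $R_1$ consider the maps
\begin{displaymath}
F_\alpha(z_1,{}_-,\dots,{}_-)\quad\text{and}\quad F_\alpha(v_l,{}_-,\dots,{}_-),\qquad 1\leq \alpha\leq r,\quad 1\leq l\leq s.
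\end{displaymath}
They are $(a_\alpha,n)$-degenerate and $(a_\alpha-1,n)$-degenerate, respectively. There are at most $r(b+1)$ of them, and $r(b+1)n\leq\theta(b)$. The induction hypothesis gives a tower over $R_1$ at whose generic point $z'=(z_2,\dots,z_N)$ they vanish to the corresponding orders. Together with $K_1$ this is a tower over $R$ with the required colengths.

Fix $\alpha$ and write $F=F_\alpha$, $a=a_\alpha$. Let $(y_1,y')$ differ from $(z_1,z')$ in fewer than $a$ places. If $y_1=z_1$, then $F(y_1,y')=0$ by the choice of $z'$. Otherwise $y'=(y_2,\dots,y_N)$ differs from $z'$ in fewer than $a-1$ places. Then $F(v_l,y')=0$ for all $l$, and also $F(z_1,y')=0$. Apply $\partial=\partial/\partial t_{1i}$ to the last equality. By \eqref{eq2},
\begin{displaymath}
F(g_{1i},y')=-\sum_{j=2}^N F(z_1,y_2,\dots,\partial y_j,\dots,y_N).
\end{displaymath}
In each summand on the right the last $N-1$ entries differ from $z'$ in fewer than $a$ places, so the summand is zero. Thus $F({}_-,y')$ annihilates all $g_{1i}$ and all $v_l$. These elements generate $(V_1)_{R_N}$, and therefore $F(y_1,y')=0$.
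\end{proof}

\subsection{Sums of two generic points}\label{s2.3}

We now pass from a tower to a product of submodules.

\begin{lemma}\label{lemsecant}
Assume that $F$ vanishes to order $a$ at the generic point of a tower in which all $K_j$ have colength at most $c$. If $2a>N$, then there are submodules $B_j\subset V_j$ of colength at most $c^2$ such that $F(B_1,\dots,B_N)=0$.
\end{lemma}

\begin{proof}
Write $R_N=R(\mathbf{t})$. Take $c+2$ disjoint copies of $\mathbf{t}$ and put
\begin{displaymath}
S:=R(\mathbf{t}^{(1)},\dots,\mathbf{t}^{(c+2)}),\qquad S_0:=R(\mathbf{t}^{(3)},\dots,\mathbf{t}^{(c+2)}).
\end{displaymath}
The substitution $\mathbf{t}\mapsto\mathbf{t}^{(l)}$ produces elements $g_{ji}^{(l)}$ and a point $z^{(l)}$ at which $F$ vanishes to order $a$. Let $K_j^{(l)}\subset (V_j)_S$ be generated by the $g_{ji}^{(l)}$. It has colength at most $c$.

We first prove that
\begin{equation}\label{eq4}
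\bigcap_{l=3}^{c+2}K_j^{(l)}\subset K_j^{(1)}+K_j^{(2)}.
\end{equation}
For $T\subset\{2,\dots,c+2\}$ put $M_T:=K_j^{(1)}+\bigcap_{l\in T}K_j^{(l)}$, where the empty intersection is $(V_j)_S$. Permutations of the copies of $\mathbf{t}$ act on $(V_j)_S$ by semilinear bijections. Hence the colength of $M_T$ depends only on $|T|$. It is a non-decreasing function of $|T|\in\{0,\dots,c+1\}$ with values in $\{0,\dots,c\}$, so it takes the same value at $r$ and $r+1$ for some $r\leq c$. For $T=\{3,\dots,r+2\}$ we obtain
\begin{displaymath}
\bigcap_{l\in T}K_j^{(l)}\subset M_T=M_{T\cup\{2\}}\subset K_j^{(1)}+K_j^{(2)},
\end{displaymath}
which implies \eqref{eq4}.

For $l\geq 3$ the elements $g_{ji}^{(l)}$ generate a submodule of $(V_j)_{S_0}$ of colength at most $c$. Let $C_j$ be the intersection of these $c$ submodules. It has colength at most $c^2$, and lies in $K_j^{(1)}+K_j^{(2)}$ by \eqref{eq4}.

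Put $x_j:=z_j^{(1)}+z_j^{(2)}$. We show by downward induction on $j$ that
\begin{equation}\label{eq5}
F(x_1,\dots,x_j,C_{j+1},\dots,C_N)=0.
\end{equation}
For $j=N$, expand $F(x_1,\dots,x_N)$ into $2^N$ terms. Each tuple which occurs differs from one of $z^{(1)}$, $z^{(2)}$ in at most $N/2<a$ places. Hence all terms vanish.

Assume \eqref{eq5} for some $j\geq 1$, and fix $y_k\in C_k$ for $k>j$. Let $l\in\{1,2\}$. The entries $x_1,\dots,x_{j-1}$ and $y_{j+1},\dots,y_N$ do not involve $t_{ji}^{(l)}$. Differentiating with respect to this indeterminate gives
\begin{displaymath}
F(x_1,\dots,x_{j-1},g_{ji}^{(l)},y_{j+1},\dots,y_N)=0.
\end{displaymath}
The same equality therefore holds with any element of $K_j^{(1)}+K_j^{(2)}$ in the $j$-th place, and in particular with any element of $C_j$. This proves \eqref{eq5} for $j-1$.

For $j=0$ we get $F(C_1,\dots,C_N)=0$ over $S_0$. It remains to apply Lemma~\ref{lemdescent}.
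\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmvanish}]
Apply Lemma~\ref{lemtower} with $r=1$ and $b=n$, and then Lemma~\ref{lemsecant} with $c=\theta^{N-1}(n)$. We have $c^2\leq\theta^N(n)$.
\end{proof}

\section{Commutators in graded Lie algebras}\label{s3}

In this section $X\subset G$ is a set of $d\geq 1$ elements with $h_R(X)\leq h$, and $L$ is a $G$-graded Lie $R$-algebra. A Lie algebra over a generic extension $S$ is also a Lie $R$-algebra, so $h_S(X)\leq h$ as well. We write $\pi$ for the projection of $L$ onto $L_{G\setminus X}$ along $L_X$, and $x^g$ for the component of $x$ in degree $g$.

\subsection{Fresh entries}\label{s3.1}

Let $x_1,x_2,\dots$ be a sequence of elements of $L_X$. We call the entry $x_j$ {\em fresh} if
\begin{equation}\label{eq6}
\pi\big([x_j^{g},x_{i_1}^{g_1},\dots,x_{i_r}^{g_r}]\big)=0
\end{equation}
for all $r\geq 0$, all distinct $i_1,\dots,i_r<j$, and all $g,g_1,\dots,g_r\in X$. Once the earlier entries are fixed, these are at most $j!\,d^j$ linear equations in $x_j$, each with values in $L_{G\setminus X}$.

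\begin{lemma}\label{lemfresh}
If at least $h+1$ entries of the sequence $x_1,\dots,x_N$ are fresh, then $[x_1,\dots,x_N]=0$.
\end{lemma}

\begin{proof}
Let $J=\{j_1<\dots<j_{h+1}\}$ be a set of fresh positions. It is enough to prove $[y_1,\dots,y_N]=0$, where $y_j$ is any homogeneous component of $x_j$.

By a {\em monomial} we mean a Lie monomial in some of the letters $y_j$, each used at most once. Its {\em top} is the largest index which occurs. A monomial with top $j\in J$ is a combination of left-normed commutators beginning with $y_j$. By \eqref{eq6}, it lies in $L_X$.

We claim that, for $j\geq j_1$, the element $[y_1,\dots,y_j]$ is an integral combination of monomials in $y_1,\dots,y_j$ of the form
\begin{equation}\label{eq7}
[w_1,\dots,w_r,y_{l_1},\dots,y_{l_s}],
\end{equation}
where $r=|J\cap\{1,\dots,j\}|$, the monomial $w_k$ has top $j_k$, and $l_1,\dots,l_s\notin J$. For $j=j_1$ take $w_1=[y_1,\dots,y_{j_1}]$. Appending a letter whose index is not in $J$ preserves the form \eqref{eq7}. If we append $y_{j_{r+1}}$, we move it to the left by repeated use of
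\begin{displaymath}
[u,y,w]=[u,w,y]+[u,[y,w]].
\end{displaymath}
At each step the moving factor either passes one of the $y_{l_i}$ or absorbs it, and its top remains $j_{r+1}$. We stop when it stands directly after $w_r$. This proves the claim.

It now suffices to show that $[w_1,\dots,w_{h+1}]=0$ for monomials $w_k$ in disjoint sets of letters with tops $j_k$. Put $A:=R[e_1,\dots,e_{h+1}]/(e_1^2,\dots,e_{h+1}^2)$, and grade $L\otimes_R A$ through the first factor. Let $M$ be the subalgebra generated by the homogeneous elements $w_k\otimes e_k$. A bracket in these generators vanishes if some generator is repeated. Otherwise its first tensor factor is a monomial with top in $J$, and so lies in $L_X$. Thus $M$ is supported on $X$ and has class at most $h$. We conclude that $[w_1,\dots,w_{h+1}]\otimes e_1\cdots e_{h+1}=0$, as required.
\end{proof}

\subsection{Submodules of finite length}\label{s3.2}

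We can now apply Theorem~\ref{thmvanish}.

\begin{proposition}\label{proplocal}
Assume that $L_{G\setminus X}$ has finite length $m$. Put $N:=2h+1$ and $n:=N!\,d^Nm$. Then every submodule $V\subset L_X$ of finite length contains a submodule $B$ of colength at most $N\theta^N(n)$ such that all commutators of length $N$ in elements of $B$ vanish.
\end{proposition}

\begin{proof}
Define $F:V^N\to L$ by $F(x_1,\dots,x_N):=[x_1,\dots,x_N]$. We prove the following assertion by downward induction on $j$. If $S$ is a generic extension of $R$ and at most $s$ of the entries $x_1,\dots,x_j\in V_S$ are not fresh, then $F(x_1,\dots,x_j,{}_-,\dots,{}_-)$ is $(h+1-s,n)$-degenerate over $S$.

There is nothing to prove if $s>h$. If $s\leq h$ and $j=N$, then at least $h+1$ entries are fresh, and Lemma~\ref{lemfresh} applies to $L_S$.

Let $j<N$, and let $K\subset V_S$ consist of the elements which are fresh when placed after $x_1,\dots,x_j$. This is the kernel of a linear map to a direct sum of at most $N!\,d^N$ copies of $(L_{G\setminus X})_S$. Hence $K$ has colength at most $n$. Over a generic extension $S'$ of $S$, appending an element of $V_{S'}$ adds at most one entry which is not fresh, while appending an element of $K_{S'}$ adds none. The assertion for $j+1$ therefore implies the assertion for $j$.

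Taking $j=s=0$, we see that $F$ is $(h+1,n)$-degenerate. Since $2(h+1)>N$, Theorem~\ref{thmvanish} provides $B_1,\dots,B_N$, and we let $B$ be their intersection.
\end{proof}

\section{From subspaces to ideals}\label{s4}

In this section we work over a field $\Bbbk$.

\subsection{Infinite dimensional spaces}\label{s4.1}

The subspaces given by Proposition~\ref{proplocal} for different $V$ need not be compatible. The following lemma deals with this.

\begin{lemma}\label{lemglobal}
Let $F:V^N\to U$ be multilinear. Assume that every finite dimensional subspace $E\subset V$ has a subspace $B_E$ of codimension at most $b$ with $F(B_E,\dots,B_E)=0$. Then there are subspaces $I_1,\dots,I_N\subset V$ such that $I_j$ has codimension at most $\theta^{j-1}(b)$ and $F(I_1,\dots,I_N)=0$.
\end{lemma}

\begin{proof}
All subspaces denoted by the letter $E$ are finite dimensional. Put $c:=\theta^{j-1}(b)$. Suppose that we have found $I_1,\dots,I_{j-1}$ and, for every $E$, a subspace $B_E\subset E$ of codimension at most $c$ such that
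\begin{equation}\label{eq8}
F(I_1\cap E,\dots,I_{j-1}\cap E,B_E,\dots,B_E)=0.
\end{equation}
For $j=1$ this is the hypothesis.

Put $J_E:=\sum_{E'\supset E}B_{E'}$. Any $c+1$ vectors of $V$ lie in some $E'\supset E$, so $J_E$ has codimension at most $c$ in $V$. Moreover, $J_E$ decreases as $E$ grows. Choose $E_0$ for which this codimension is largest, and put $I_j:=J_{E_0}$. Then $I_j=J_{E+E_0}\subset J_E$ for every $E$.

Fix $E$. There are $E_1,\dots,E_r\supset E$ with $I_j\cap E\subset B_{E_1}+\dots+B_{E_r}$. Put $E_*:=E+E_1+\dots+E_r$. Since $B_{E_*}$ has codimension at most $c$ in $E_*$, the sum $B_{E_*}+\sum_i B_{E_i}$ is already the sum of $B_{E_*}$ and at most $c$ other terms. Thus there is a family $\mathcal{E}$ of at most $c+1$ subspaces containing $E$ such that
\begin{displaymath}
I_j\cap E\subset\sum_{E'\in\mathcal{E}}B_{E'}.
\end{displaymath}
The subspace $B'_E:=E\cap\bigcap_{E'\in\mathcal{E}}B_{E'}$ has codimension at most $\theta(c)$ in $E$. Applying \eqref{eq8} to each $E'\in\mathcal{E}$ and summing in the $j$-th argument, we get
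\begin{displaymath}
F(I_1\cap E,\dots,I_j\cap E,B'_E,\dots,B'_E)=0.
\end{displaymath}
This is \eqref{eq8} for $j+1$. After $N$ steps we have $F(I_1\cap E,\dots,I_N\cap E)=0$ for every $E$, which proves the lemma.
\end{proof}

\subsection{Ideals}\label{s4.2}

Next we replace a subspace by ideals without changing the length of the commutator.

\begin{lemma}\label{lemideal}
Let $L$ be a $G$-graded Lie $\Bbbk$-algebra and $B\subset L$ a graded subspace of codimension at most $b$ on which all commutators of length $N$ vanish. Then there are graded ideals $I_1,\dots,I_N$ such that $I_j$ has codimension at most $\theta^{j-1}(b)$ and $[I_1,\dots,I_N]=0$.
\end{lemma}

\begin{proof}
The enveloping algebra $U(L)$ acts on $L$ by the adjoint action. Choose a well-ordered homogeneous basis of $L$. Order the corresponding Poincar\'e--Birkhoff--Witt monomials first by length and then lexicographically, starting with the largest factor. This is a well-ordering. If $w*u$ denotes the monomial obtained by sorting the factors of $wu$, then $v<u$ implies $w*v<w*u$. Also, $wu-w*u$ is a combination of shorter monomials.

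Suppose that we have found graded ideals $I_1,\dots,I_{j-1}$ and a graded subspace $C$ of codimension at most $c:=\theta^{j-1}(b)$ such that
\begin{equation}\label{eq9}
[I_1,\dots,I_{j-1},C,\dots,C]=0,
\end{equation}
with $N$ entries in total. For $j=1$ we take $C=B$. Let $I_j:=U(L)C$ be the ideal generated by $C$. It is graded and has codimension at most $c$.

Call a monomial $u$ {\em essential} if $uC\not\subset\sum_{v<u}vC$. There are at most $c+1$ essential monomials. If $D$ is their span, then $I_j=DC$ by induction along the well-ordering. If $u$ is not essential, then for every monomial $w$ we have
\begin{displaymath}
wuC\subset\sum_{v<u}wvC\subset\sum_{v<w*u}vC,
\end{displaymath}
so $w*u$ is not essential either. Hence deleting factors from an essential monomial leaves it essential. This shows that $D$ is a subcoalgebra of $U(L)$.

Let $\sigma$ be the antipode of $U(L)$, and put
\begin{displaymath}
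C':=\{y\in L:\sigma(u)y\in C\text{ for all essential }u\}.
\end{displaymath}
This is a graded subspace of codimension at most $c(c+1)=\theta(c)$. For elements $x$ and $y$ of two $U(L)$-modules we have, in Sweedler notation,
\begin{displaymath}
(ux)\otimes y=\sum u_{(1)}\big(x\otimes\sigma(u_{(2)})y\big).
\end{displaymath}
Apply this in $L^{\otimes N}$ with $u\in D$, with $x\in C$ in the $j$-th place, and with $y$ in the tensor product of $I_1,\dots,I_{j-1}$ and $N-j$ copies of $C'$. As $\sigma(D)$ is a subcoalgebra, each $\sigma(u_{(2)})y$ lies in the tensor product of $I_1,\dots,I_{j-1}$ and $N-j$ copies of $C$. The commutator map $L^{\otimes N}\to L$ is a homomorphism of $U(L)$-modules. Therefore \eqref{eq9} gives
\begin{displaymath}
[I_1,\dots,I_j,C',\dots,C']=0,
\end{displaymath}
and the construction can be continued with $C'$ in place of $C$.
\end{proof}

\subsection{The main theorem and Moens' problem}\label{s4.3}

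We now combine the preceding results.

\begin{proof}[Proof of Theorem~\ref{thmmain}]
If $m=0$, we take $L$ itself, so assume $m\geq 1$. Put $d:=|X|$, $N:=2h+1$ and $n:=N!\,d^Nm$.

By Proposition~\ref{proplocal}, the commutator of length $N$ on $L_X$ satisfies the hypothesis of Lemma~\ref{lemglobal} with $b_1:=N\theta^N(n)$. Intersecting the resulting subspaces, we obtain $B\subset L_X$ of codimension at most $N\theta^{N-1}(b_1)$ on which this commutator vanishes. The graded subspace $\bigoplus_{g\in X}(B\cap L_g)$ has codimension at most
\begin{displaymath}
b_2:=m+dN\theta^{N-1}(b_1)
\end{displaymath}
in $L$. Apply Lemma~\ref{lemideal} to it and put $I:=I_1\cap\dots\cap I_N$. Then $I$ is a graded ideal of class at most $N-1=2h$ and of codimension at most $b_3:=N\theta^{N-1}(b_2)$.

Finally, put $q:=n+1$, so that $q\geq m+dN$. From \eqref{eq1} we get successively
\begin{displaymath}
b_1+1\leq q^{2^{N+1}},\qquad b_2+1\leq q^{2^{2N+1}},\qquad b_3\leq q^{2^{3N+1}}.
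\end{displaymath}
Since $3N+1=6h+4$, this is the stated bound.
\end{proof}

The following corollary answers \cite[Open Problem~3.10]{Mo1}.

\begin{corollary}\label{cormoens}
Let $X$ be an arithmetically-free subset of a group $G$, and let $L$ be a $G$-graded Lie algebra over any field with $\dim L_{G\setminus X}=m<\infty$. Then $L$ has a nilpotent ideal of class at most $2H(|X|)$ whose codimension is bounded by a polynomial in $m$ depending only on $|X|$.
\end{corollary}

\begin{proof}
For empty $X$ take the zero ideal. Otherwise Theorem~\ref{thmmoens} allows us to apply Theorem~\ref{thmmain} with $h=H(|X|)$.
\end{proof}

\section{Examples and applications}\label{s5}

\subsection{Block triangular matrices}\label{s5.1}

Fix $h\geq 1$ and a field $\Bbbk$. Let $G$ be the free abelian group with basis $\varepsilon_0,\dots,\varepsilon_{2h}$, and put
\begin{displaymath}
X:=\{\varepsilon_i-\varepsilon_j: i<j,\text{ and $i$, $j$ are not both even}\}.
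\end{displaymath}
This set is arithmetically-free by Example~\ref{ex2}. For $r\geq 1$ let $E_i:=\Bbbk$ for even $i$ and $E_i:=\Bbbk^r$ for odd $i$. Consider the Lie algebra
\begin{displaymath}
L(r):=\bigoplus_{0\leq i<j\leq 2h}\mathrm{Hom}_{\Bbbk}(E_j,E_i),
\end{displaymath}
in which the summand indexed by $i<j$ has degree $\varepsilon_i-\varepsilon_j$.

\begin{proposition}\label{propsharp}
\begin{enumerate}[(i)]
\item\label{sharp1} We have $h_{\Bbbk}(X)=h$.
\item\label{sharp2} We have $\dim L(r)_{G\setminus X}=\binom{h+1}{2}$ for all $r$.
\item\label{sharp3} Every subalgebra of $L(r)$ of class less than $2h$ has codimension at least $r/2$.
\end{enumerate}
In particular, the class $2h$ in Theorem~\ref{thmmain} cannot be lowered.
\end{proposition}

\begin{proof}
Consider a non-zero left-normed commutator of $s$ homogeneous elements in a Lie algebra supported on $X$. All its initial segments have degree in $X$. Hence its letters can be named $u_1,\dots,u_s$ so that $u_k$ has degree $\varepsilon_{i_{k-1}}-\varepsilon_{i_k}$, where $i_0<\dots<i_s$. For degree reasons, $u_k$ and $u_l$ commute if $|k-l|\geq 2$.

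Fix $0\leq a<b\leq s$. There is a non-zero left-normed commutator in the same letters which begins with $u_{a+1}$. In it, $u_{a+2},\dots,u_s$ must occur in this order. They commute with $u_1,\dots,u_a$, and so can be moved in front of those letters. It follows that $[u_{a+1},\dots,u_b]\neq 0$, and hence $\varepsilon_{i_a}-\varepsilon_{i_b}\in X$. Thus at most one of $i_0,\dots,i_s$ is even. As there are only $h$ odd indices, $s\leq h$. Conversely, the blocks of $L(1)$ with indices in $\{0,1,3,\dots,2h-1\}$ form a subalgebra of class $h$ supported on $X$. This proves \eqref{sharp1}. Claim \eqref{sharp2} follows by counting pairs of even indices.

Let $A\subset L(r)$ be a subalgebra of codimension less than $r/2$. For $k=1,\dots,h$, composition is a non-degenerate pairing between the $r$-dimensional spaces $\mathrm{Hom}_{\Bbbk}(E_{2k-1},E_{2k-2})$ and $\mathrm{Hom}_{\Bbbk}(E_{2k},E_{2k-1})$. Each of them meets $A$ in a subspace of dimension greater than $r/2$. So these intersections contain elements $x_{2k-1}$ and $x_{2k}$ whose composition is a non-zero scalar. Then $[x_1,\dots,x_{2h}]=x_1x_2\cdots x_{2h}\neq 0$, which proves \eqref{sharp3}.
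\end{proof}

\subsection{Derivations and automorphisms}\label{s5.2}

Let $L$ be a Lie algebra over an algebraically closed field $\Bbbk$. Let $\delta$ be a derivation or an automorphism of $L$ which is annihilated by a non-zero polynomial. Its generalized eigenspaces form a grading of $L$ by the additive or the multiplicative group of $\Bbbk$, respectively. Corollary~\ref{cormoens} therefore gives the following.

\begin{corollary}\label{corder}
Let $X$ be an arithmetically-free subset of the corresponding group. Assume that the generalized eigenspaces of $\delta$ with eigenvalues outside $X$ have total dimension $m<\infty$. Then $L$ has an ideal of class at most $2H(|X|)$ whose codimension is bounded by a polynomial in $m$ depending only on $|X|$.
\end{corollary}

For instance, let $\delta$ be a derivation with $d$ distinct non-zero eigenvalues, and let the characteristic be zero or greater than $d$. By Example~\ref{ex2} one can take for $X$ the set of these eigenvalues, so that $m$ is the dimension of the generalized kernel. In characteristic zero the existence of some bounds in this situation is proved in \cite{KMS}.

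\subsection{Finite groups}\label{s5.3}

Let $\Gamma$ be a finite group with an automorphism $\varphi$ such that $\varphi^p=1$ and $|C_\Gamma(\varphi)|\leq m$, where $p$ is a prime. In this subsection ``bounded'' means bounded in terms of $p$ and $m$. We use two known results.
\begin{enumerate}[(a)]
\item\label{knowna} The group $\Gamma$ has a subgroup of bounded index which is nilpotent of class at most $g(p)$, for some function $g$. This is \cite{Kh2}, combined with the reduction to nilpotent groups in \cite{Fo,HM2,Pe}. The reduction relies on the classification of finite simple groups.
\item\label{knownb} If $\Gamma$ is a $p$-group, then it has a subgroup of bounded index and of class at most $h(p)+1$, see \cite{Kh1}.
\end{enumerate}
A subgroup of bounded index contains a $\varphi$-invariant one, namely the intersection of its images under the powers of $\varphi$.

\begin{lemma}\label{lemgroup}
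Assume that $\Gamma$ is a $q$-group for a prime $q\neq p$, and that its class $c$ exceeds $2h(p)$. Then $q\leq m$, and $\Gamma$ has a subgroup of bounded index and of class less than $c$.
\end{lemma}

\begin{proof}
Let $M:=\bigoplus_i\gamma_i(\Gamma)/\gamma_{i+1}(\Gamma)$ be the associated Lie ring, and choose $e$ with $q^eM=0$. It has class $c$. Since the action is coprime, $|C_M(\varphi)|=|C_\Gamma(\varphi)|\leq m$.

Let $\omega$ be a primitive $p$-th root of unity, $\mathfrak{q}$ a prime of $\mathbb{Z}[\omega]$ above $q$, and $R:=\mathbb{Z}[\omega]/\mathfrak{q}^e$. As $q$ is unramified, $R$ is a local Artinian ring which is free over $\mathbb{Z}/q^e\mathbb{Z}$ and has maximal ideal $qR$. Its residue field has at most $q^{p-1}$ elements. In particular, $M$ embeds into $L:=M\otimes_{\mathbb{Z}} R$.

Since $p$ is invertible in $R$, the eigenspaces of $\varphi$ form a $\mathbb{Z}/p\mathbb{Z}$-grading of $L$. The component $L_0=C_M(\varphi)\otimes_{\mathbb{Z}} R$ has length at most $\log_2m$. It is non-zero, because $c>h(p)$, and hence $q\leq m$.

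Apply Proposition~\ref{proplocal} to the set $X$ of Example~\ref{ex1} and to $V=L_X$. We obtain a submodule $B\subset L$ of bounded colength on which all commutators of length $2h(p)+1$ vanish. As $q\leq m$, its additive index is bounded too. Let $\Gamma_1$ be the preimage of $B$ under the homomorphism
\begin{displaymath}
\Gamma\longrightarrow\Gamma/\gamma_2(\Gamma)\subset M\subset L.
\end{displaymath}
This is a subgroup of bounded index. Since $\gamma_{c+1}(\Gamma)=1$, a group commutator of length $c$ in elements of $\Gamma_1$ equals the Lie commutator of their images in $M$. The latter is zero, as $c\geq 2h(p)+1$. Hence $\gamma_c(\Gamma_1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmgroups}]
It is enough to find a subgroup of bounded index and of class at most $2h(p)$, since we can then take its normal core. By \eqref{knowna} we may assume that $\Gamma$ is nilpotent of class at most $g(p)$. It is then the direct product of its Sylow subgroups, which are $\varphi$-invariant.

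By \eqref{knownb}, the Sylow $p$-subgroup has a subgroup of bounded index and of class at most $h(p)+1\leq 2h(p)$. Now let $q\neq p$. If $q>m$, then the Sylow $q$-subgroup has class at most $2h(p)$ by Lemma~\ref{lemgroup}. For each of the boundedly many remaining primes $q$, apply Lemma~\ref{lemgroup} at most $g(p)$ times, passing to a $\varphi$-invariant subgroup after each step. This gives a subgroup of bounded index and of class at most $2h(p)$ in the Sylow $q$-subgroup. The product of all these subgroups has the required properties.
\end{proof}

\begin{remark}\label{remsharp}
Proposition~\ref{propsharp} shows that $2h$ is the best bound valid for all supports $X$. It does not show that $2h(p)$ is the best bound in Theorem~\ref{thmgroups} for a given odd prime $p$.
\end{remark}

\end{document}
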